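\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[The optimal range of constructibility]{The optimal range of constructibility for thresholds of log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 2$, we determine the largest levels at which the $\alpha$-invariant and the stability threshold of log Fano pairs can be truncated and remain constructible in families. They are $1$ and $\frac{n+1}{n}$. The same examples show that these constants are optimal in the known rationality and finite generation theorems.
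\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero.
\smallskip

Tian's $\alpha$-invariant \cite{Tia87} and the stability threshold $\delta$ \cite{FO18,BJ20} measure the singularities of anticanonical divisors on a log Fano pair. Both are lower semicontinuous in families \cite{BL22}. Blum, Liu and Xu proved that $\min\{\alpha,1\}$ and $\min\{\delta,1\}$ are constructible, and deduced the openness of K-semistability \cite{BLX22}. For $\delta$, Liu, Xu and Zhuang raised the level of truncation to $\frac{n+1}{n}$, where $n$ is the dimension of the fibers \cite{LXZ22}.

The constants $1$ and $\frac{n+1}{n}$ enter these proofs through the construction of complements, so one may ask whether they are artifacts of the method. The constructibility of the untruncated $\alpha$-invariant was raised by Zhuang, who proved it for certain families of complete intersections \cite[Question 5.3 and Appendix A]{Zhu20}. This paper shows that, for log Fano pairs, neither constant can be increased in any dimension $n\geq 2$.

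\subsection{Main theorems}
Our main result is the optimal form of \cite[Theorem 1.1]{BLX22}.

\begin{thm}\label{t-main}
Fix an integer $n\ge 2$ and a real number $a>0$.
\begin{enumerate}
\item The function $b\mapsto\min\{\alpha(X_{\overline b},\Delta_{\overline b}),a\}$ is constructible for every $\Q$-Gorenstein family $(X,\Delta)\to B$ of $n$-dimensional log Fano pairs over a normal base if and only if $a\le 1$.
\item The function $b\mapsto\min\{\delta(X_{\overline b},\Delta_{\overline b}),a\}$ is constructible for every such family if and only if $a\le\frac{n+1}{n}$.
\end{enumerate}
\end{thm}

The ``if'' parts are the results of \cite{BLX22,LXZ22} recalled above. The converses follow from a single construction, which treats both invariants at once.

\begin{thm}\label{t-family}
Fix an integer $n\ge2$, a rational number $c>1$, and $\varepsilon>0$. There are a $\Q$-Gorenstein family $(X,\Delta)\to B$ of $n$-dimensional log Fano pairs over a smooth curve with generic point $\xi$, and distinct closed points $b_1,b_2,\dots\in B$, such that $X\to B$ is smooth and the following hold.
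\begin{enumerate}
\item $|\alpha(X_{\overline\xi},\Delta_{\overline\xi})-c|<\varepsilon$ and $|\delta(X_{\overline\xi},\Delta_{\overline\xi})-\frac{n+1}{n}c|<\varepsilon$.
\item The sequences $\alpha(X_{b_i},\Delta_{b_i})$ and $\delta(X_{b_i},\Delta_{b_i})$ are strictly increasing, with limits $\alpha(X_{\overline\xi},\Delta_{\overline\xi})$ and $\delta(X_{\overline\xi},\Delta_{\overline\xi})$.
\end{enumerate}
\end{thm}

Thus, in dimension $n$, the numbers at which the values of $\alpha$ accumulate within some family form a dense subset of $[1,\infty)$. For $\delta$ they form a dense subset of $[\frac{n+1}{n},\infty)$.

The same constants occur in two other theorems. If $\alpha\le1$, then $\alpha$ is the log canonical threshold of a single $\Q$-divisor, and hence is rational \cite{Bir21}. If $\delta<\frac{n+1}{n}$, then $\delta$ is rational and every valuation computing it has a finitely generated associated graded ring \cite[Theorems 1.1 and 1.2]{LXZ22}. These constants cannot be increased either.

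\begin{thm}\label{t-irrational}
For every $n\ge2$ and $\varepsilon>0$, there is an $n$-dimensional log Fano pair $(X,\Delta)$ such that
\[
\alpha(X,\Delta)<1+\varepsilon \quad\text{and}\quad \delta(X,\Delta)<\tfrac{n+1}{n}+\varepsilon,
\]
and both numbers are irrational. Both are computed by one prime divisor over $X$, whose associated graded ring is not finitely generated.
\end{thm}

\begin{rem}
On $\bP^1$, both invariants are functions of the coefficients of the boundary, so for $n=1$ no truncation is needed. Our boundaries have small coefficients, and we do not determine the optimal levels under the additional restriction $\Delta=0$.
\end{rem}

\subsection{Outline of the proof}
In Section \ref{s-surface} we construct a one-parameter family of rational surfaces with an irrational class $P$ of square zero. This class is nef on the generic fiber and big on infinitely many closed fibers. The first example of such behavior is due to Lesieutre \cite{Les14}. We detect it by restricting line bundles to an anticanonical curve, which is a classical method \cite{Loo81,Har97}. It gives a valuation whose pseudoeffective threshold jumps infinitely often.

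The main difficulty is to make this valuation compute thresholds arbitrarily close to $1$ and $\frac{n+1}{n}$ without increasing the dimension. For this purpose, the surface is arranged to have a conic bundle structure with a rational bisection $E$ orthogonal to $P$. A birational automorphism that fixes $E$ pointwise moves our valuation arbitrarily close to the ray spanned by $\ord_E$, and the jumps persist. In dimension $n$ we find a polarization for which $S(E)=\frac{n}{n+1}T(E)$.

In Section \ref{s-thresholds} we prove an inequality of Izumi type that is uniform along this sequence of valuations. It lets us choose a boundary for which one of them computes both thresholds exactly. The theorems are deduced in Section \ref{s-failure}.

\section{Preliminaries}

\subsection{Conventions}
Singularities of pairs are as in \cite{KM98}. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor, such that $-K_X-\Delta$ is ample. We often denote a divisor and its pullback by the same letter.

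\subsection{Valuations and thresholds}
All valuations in this paper have the form $u=\ord_F$ for a prime divisor $F$ on a birational model $\sigma\colon X'\to X$. We write $A_{X,\Delta}(u)$ for the log discrepancy. A valuation on $\Bbbk(x,y)$ is monomial in $x,y$ exactly when the initial forms of $x$ and $y$ are algebraically independent.

For a big $\Q$-Cartier divisor $L$ on $X$, put
\[
T_L(u)=\sup\{t\mid \sigma^*L-tF\text{ is big}\},\qquad
S_L(u)=\frac{1}{\vol(L)}\int_0^\infty\vol(\sigma^*L-tF)\,dt .
\]
For fixed $u$, these are continuous and homogeneous of degree one in $L$ on the big cone. The number $T_L(u)$ is the supremum of $u(D)$ over effective $D\sim_\Q L$. If $L$ is ample, then $S_L(u)$ is the limit, over divisible $m$, of the maximum of $u(D)$ over $m$-basis type divisors. These are the divisors $\frac{1}{mr}\sum_{i=1}^r\{s_i=0\}$, where $s_1,\dots,s_r$ is a basis of $H^0(X,mL)$. For a log Fano pair and $L=-K_X-\Delta$,
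\begin{equation}\label{e-val}
\alpha(X,\Delta)=\inf_u\frac{A_{X,\Delta}(u)}{T_L(u)},\qquad
\delta(X,\Delta)=\inf_u\frac{A_{X,\Delta}(u)}{S_L(u)} .
\end{equation}
We refer to \cite{BJ20} for these descriptions.

\subsection{Families of pairs}
We use the notion of a $\Q$-Gorenstein family from \cite[Section 2.2]{BLX22}. In our examples, $X\to B$ is smooth and projective, $B$ is smooth, and $\Delta$ contains no fiber. A function on $B$ is \emph{constructible} if it takes finitely many values and its level sets are constructible.

\begin{thm}\label{t-known}
For a $\Q$-Gorenstein family of $n$-dimensional log Fano pairs over a normal base, the invariants of the geometric fibers have the following properties.
\begin{enumerate}
\item \cite{BL22} The functions $\alpha$ and $\delta$ are lower semicontinuous.
\item \cite[Theorem 1.1]{BLX22}, \cite[Corollary 3.7]{LXZ22} The functions $\min\{\alpha,1\}$ and $\min\{\delta,\frac{n+1}{n}\}$ are constructible.
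\end{enumerate}
\end{thm}

\section{Nefness and torsion}\label{s-surface}

\subsection{A family of rational surfaces}
Let $C_0\subset\bA^2$ be the quartic defined by
\[
g=x^2+y^3+x^3y-xy^2-2x^2y .
\]
It is singular at $o_1=(1,1)$, and the multiplicity there is two because $g(x,x)=x^2(x-1)^2$. The quadratic polynomial
\[
x^{-2}g(x,sx)=sx^2+s(s^2-s-2)x+1
\]
has discriminant $s(s-1)^2(s^3-4s-4)$. Hence $C_0$ is irreducible and its smooth projective model $C$ has genus one.

Let $Y_0$ be the smooth toric surface with the following rays, in cyclic order. The ray $(p,q)$ is the monomial valuation giving $x,y$ the weights $p,q$.
\[
\begin{array}{c|cccccc}
\text{curve}&\Sigma_1&F_1&F_2&V&F_3&F_4\\ \hline
\text{ray}&(1,-1)&(1,0)&(2,1)&(3,2)&(1,1)&(0,1)\\
\text{square}&-1&-3&-2&-1&-3&-2
\end{array}
\]
\[
\begin{array}{c|cccccc}
\text{curve}&\Sigma_2&G_1&G_2&G_3&G_4&G_5\\ \hline
\text{ray}&(-1,1)&(-1,0)&(-1,-1)&(-2,-3)&(-1,-2)&(0,-1)\\
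\text{square}&-1&-2&-3&-1&-2&-3
\end{array}
\]
The Newton polygon of $g$ is the triangle with vertices $(2,0),(0,3),(3,1)$. It has area $\frac52$ and two interior lattice points. Its edges are primitive, and their inner normals are the rays of $V,\Sigma_2,G_3$. So the closure of $C_0$ in $Y_0$ has square $5$ and arithmetic genus two. It meets each of $V,\Sigma_2,G_3$ once and misses the other boundary curves.

The lines through $o_1$ cut out a pencil $\mathfrak g$ of degree two on $C$. The function $z=xy$ has degree five on $C$, so it does not factor through this pencil. Hence there is a dense open set $B\subset C$ with the following property. For $b\in B$, the line $E$ through $o_1$ and $o_2=b$ has an equation $a_1x+a_2y=1$ with $a_1a_2\neq0$, it meets $C_0$ in a third point $o_3$, and the three numbers $z(o_i)$ are distinct and nonzero.

We call $b$ \emph{torsion} if $\cO_C(o_2-o_3)$ has finite order. Since $o_2-o_3\sim 2b-\mathfrak g$, infinitely many closed points of $B$ are torsion, while the geometric generic point is not.

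We fix $b\in B$ until the end of Section \ref{s-thresholds}. The arguments work over any algebraically closed extension of $\Bbbk$, so $b$ may also be the geometric generic point.

Let $Y\to Y_0$ be the blowup of $o_1,o_2,o_3$, with exceptional curves $J_1,J_2,J_3$. The strict transform of $C_0$ has arithmetic genus one, so it is isomorphic to $C$. Write $C,E,\Sigma_3$ for the strict transforms of $C_0$, the line $E$, and the line $\{x=y\}$. Then $C^2=-1$, $E^2=-2$ and $\Sigma_3^2=-1$, and the curves $C,E,\Sigma_1,\Sigma_3$ are pairwise disjoint. The boundary curves meeting $E$ are $F_1,F_4,G_2$, and those meeting $\Sigma_3$ are $F_3,G_2$.

Along the ray $(p,q)$, the form $(x-y)\,dx\wedge dy/g$ has order
\[
p+q-1+\min\{p,q\}-\min\{2p,3q,3p+q\}.
\]
This is $1$ for $\Sigma_1$ and $0$ for the other eleven rays. The order along each $J_i$ is also $0$. Thus $K_Y\sim\Sigma_1+\Sigma_3-C$.

Let $Y\to Y'$ be the contraction of $\Sigma_1$ and $\Sigma_3$. The surface $Y'$ is smooth, has Picard number $11$, and satisfies $-K_{Y'}\sim C$. It contains two disjoint chains of $(-2)$-curves,
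\begin{equation}\label{e-chains}
F_2-F_1-G_5-G_4\qquad\text{and}\qquad F_4-F_3-G_2-G_1,
\end{equation}
and a ninth $(-2)$-curve $E$, which meets $F_1,F_4,G_2$. All nine are disjoint from $C$.

\subsection{An irrational class}
On $Y'$, set $J=J_2-J_3$ and
\begin{align*}
U&=C+V+E+F_1+F_2+F_3+F_4,\\
Q&=4E+4F_1+2F_2+2F_3+3F_4+G_2+2G_5 .
\end{align*}
Their intersection numbers are as follows.
\begin{equation}\label{e-table}
\begin{array}{c|ccccccccc}
&C&E&F_i&V&G_1&G_2&G_3&G_4&G_5\\ \hline
U&0&0&0&2&0&2&1&0&1\\
Q&0&0&0&4&1&4&1&2&0
\end{array}
\end{equation}
The class $J$ is orthogonal to every curve in this table. The effective divisors $U$ and $Q$ are nonnegative on their own components, so they are nef. Moreover, $U^2=2$ and $U\cdot Q=Q^2=4$. Define
\[
W=Q-2U+2J,\qquad P=\sqrt6\,U+W,\qquad R=3U+W .
\]
Then $U\cdot W=0$ and $W^2=-12$. Hence $P^2=0$ and $P\cdot U>0$, so $P$ lies in the closure of the positive cone. We also have $P\cdot C=0$ and $P\cdot V>0$.

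\begin{prop}\label{p-nef}
If $b$ is not torsion, then $P$ is nef. If $b$ is torsion, then $P$ is big.
\end{prop}

\begin{proof}
The eight curves in \eqref{e-chains} have a negative definite intersection matrix. They are orthogonal to $J_2$, whereas $E$ is not. The class $J$ is orthogonal to all nine curves and has nonzero square. Therefore the nine curves and $J$ form a basis of $C^\perp\subset\Pic(Y')_\Q$. The nine curves restrict trivially to $C$, and $J$ restricts to $o_2-o_3$.

Suppose that $b$ is not torsion, and let $D\neq C$ be an irreducible curve. If $D\cdot C=0$, then $\cO_C(D)$ is trivial, so the coefficient of $J$ in the class of $D$ is zero. Hence $D\cdot J=0$ and
\[
P\cdot D=\big((\sqrt6-2)U+Q\big)\cdot D\ge0 .
\]
If $d=D\cdot C>0$, adjunction gives $D^2\ge-1$. The effective divisor $D+dC$ has square $D^2+d^2\ge0$. By the Hodge index theorem, $P\cdot D=P\cdot(D+dC)\ge0$. Thus $P$ is nef.

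Now suppose that $b$ is torsion. Since $U,W\in C^\perp$, there is $m>0$ such that $\cO_C(mU)$ and $\cO_C(mW)$ are trivial. Pell's equation for $6m^2$ gives positive integers $p,q$ with $p^2-6q^2=1$ and $m\mid q$. Put
\[
\beta=pq\,U+q^2W-G_1 .
\]
Then $\cO_C(\beta)$ is trivial. Using $U\cdot G_1=0$ and $W\cdot G_1=1$, we find
\[
\beta^2=-2,\qquad U\cdot\beta>0,\qquad P\cdot\beta=-(p-q\sqrt6)^2<0 .
\]
As $U$ is nef, Serre duality gives $h^2(\beta-C)=h^0(-\beta)=0$ and $h^2(\beta)=h^0(-C-\beta)=0$. The first vanishing shows that $H^1(Y',\beta)$ surjects onto $H^1(C,\cO_C)\ne0$. Riemann--Roch gives $\chi(\beta)=0$, so $h^0(\beta)>0$. For small $s>0$, the class $P-s\beta$ has positive square and positive degree on $U$, and is therefore big. Since $\beta$ is effective, $P$ is big.
\end{proof}

\subsection{A conic bundle}
We rescale $x$ and $y$ so that $E=\{x+y=1\}$, and keep the notation $z=xy$. The morphism $z\colon Y\to\bP^1$ has fibers
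\[
F_1+3F_2+5V+2F_3+F_4\quad\text{and}\quad G_1+2G_2+5G_3+3G_4+G_5
\]
over $0$ and $\infty$. Let $\rho\colon Y\to Z$ be the successive contraction of $V,F_2,F_3,F_1$ to a smooth point $o$, and let $f\subset Z$ be the fiber over $0$. On $Z$ we have
\[
E^2=-1,\qquad E\cdot f=2 .
\]
Since the $z(o_i)$ are distinct, the only components of fibers that miss $E$ are $G_1,G_3,G_4,G_5$.

The morphism $(x,z)\colon Z\to\bP^1\times\bP^1$ is birational and is an isomorphism near $f$. In these coordinates $o=(0,0)$, and $E$ is defined by
\[
e=x-x^2-z .
\]
The form $dx\wedge dy/(1-x-y)$ has divisor $-E-G_1-2G_2-3G_3-2G_4-G_5$ on $Z$. Hence
\begin{equation}\label{e-theta}
K_Z+E+\Theta\sim_\Q-\tfrac35f,\qquad\text{where }\ \Theta=\tfrac15(2G_1+4G_2+G_4+2G_5).
\end{equation}
The support of $E+\Theta$ has simple normal crossings.

For a positive integer $N$ prime to $5$, let $w_N$ be the valuation centered at $o$ that is monomial in $(e,z)$ with weights $(N,5)$. Then $\ord_V=w_3$, because $e$ and $x$ have the same initial form for $\ord_V$. If $N>5$, then $x$ and $z$ have the same initial form for $w_N$, so $w_N$ is also monomial in $(e,x)$ with weights $(N,5)$.

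\begin{lem}\label{l-twist}
Let $k\ge0$ and $N=10k+3$. There is a birational map $\rho_k\colon Y\dashrightarrow Z$ over $\bP^1$ that is an isomorphism over $\bP^1\setminus\{0\}$, preserves $E$ and each $G_i$, and carries $\ord_V$ to $w_N$.
\end{lem}

\begin{proof}
Consider $\Psi(x,z)=(\frac{z}{1-x},z)$. This is an automorphism of $\bP^1\times\mathbb G_m$ that fixes $E$ pointwise. It therefore lifts to an automorphism of $Z$ over $\mathbb G_m$.

We have $\Psi^*x=xy/(1-x)$ and $\Psi^*y=1-x$. For the monomial valuation with weights $(p,q)$ and $p\le0$, these functions have values $q$ and $p$, and their initial forms are algebraically independent. So $\Psi$ carries the ray $(p,q)$ to $(q,p)$. Hence $\Psi^2$ fixes each $\ord_{G_i}$. Over $\bP^1\setminus\{0\}$, it is then an isomorphism in codimension one of a smooth relatively projective surface, and so is an automorphism.

Finally, $\Psi^*z=z$ and $\Psi^*e=ze/(1-x)^2$. Thus $\Psi$ carries $w_{N'}$ to $w_{N'+5}$ for every $N'$. We take $\rho_k=\Psi^{2k}\circ\rho$.
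\end{proof}

From now on, $k\ge1$ and $N=10k+3$. Choose a smooth resolution $Y\leftarrow\widehat Y\xrightarrow{\ \psi\ }Z$ of $\rho_k$ such that both maps are isomorphisms over $\bP^1\setminus\{0\}$. Let $\widehat V,\widehat E\subset\widehat Y$ be the strict transforms of $V,E$, and pull back $U,W,P,R$ to $\widehat Y$ through $Y$. For a rational number $\eta\in(0,1)$, set
\[
R_k=\psi_*R,\qquad L_Z=E+\tfrac12f+\eta(R_k+f).
\]

By \eqref{e-table}, $R$ is nonnegative on every component of the fiber of $\widehat Y$ over $0$. The negativity lemma gives $\psi^*R_k\ge R$. We can therefore write
\begin{equation}\label{e-decomp}
\psi^*L_Z=\eta R+t_1\widehat V+D_1,\qquad U=\widehat V+D_2,
\end{equation}
where $t_1\in\Q_{>0}$, $D_1\ge\widehat E$, $D_2\ge0$, and $\widehat V$ is not a component of $D_1+D_2$. Each component of $D_1+D_2$ either is contracted in $Y'$ or maps to one of $C,E,F_i$. So each is orthogonal to both $U$ and $W$. Put
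\[
t_0=t_1+\eta(3-\sqrt6).
\]

\begin{prop}\label{p-jump}
If $b$ is not torsion, then $R_k$ is nef, $L_Z$ is ample, and $T_{L_Z}(w_N)=t_0$. If $b$ is torsion, then $T_{L_Z}(w_N)>t_0$.
\end{prop}

\begin{proof}
Since $R=P+(3-\sqrt6)U$, equation \eqref{e-decomp} gives
\[
\psi^*L_Z-t_0\widehat V=\eta P+D_1+\eta(3-\sqrt6)D_2 .
\]
If $b$ is torsion, this class is big by Proposition \ref{p-nef}, so $T_{L_Z}(w_N)>t_0$.

If $b$ is not torsion, the class is pseudoeffective. Moreover, $P$ is nef and
\[
P\cdot(\psi^*L_Z-t\widehat V)=(t_0-t)\,P\cdot V<0\qquad\text{for }t>t_0 .
\]
Hence $T_{L_Z}(w_N)=t_0$. In this case $R$ is nef, and so is $R_k$. The divisor $E+\frac12f$ is nef and has square $1$. Now $f$ is positive on horizontal curves, $R_k$ is positive on each $G_i$ by \eqref{e-table}, and $E$ is positive on all other vertical curves. The Nakai--Moishezon criterion shows that $L_Z$ is ample.
\end{proof}

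\section{Computation of the thresholds}\label{s-thresholds}

\subsection{The polarized variety}
Fix $n\ge2$ and put $Z_n=Z\times\bP^{n-2}$. Let $H\subset Z_n$ be the pullback of a hyperplane, and let $\pi\colon X\to Z_n$ be the blowup of $E\cap H$, with exceptional divisor $\cE$. When $n=2$, we take $X=Z$ and $H=\cE=0$. Write $E_X=\pi^*E-\cE$ and $H_X=\pi^*H-\cE$ for the strict transforms. By \eqref{e-theta},
\begin{equation}\label{e-KX}
K_X+E_X+\Theta=\pi^*(K_{Z_n}+E+\Theta)\sim_\Q-\tfrac35f-(n-1)H .
\end{equation}
Note that $X$ does not depend on $k$ or $\eta$. Define
\[
M=\tfrac12f+H,\qquad L_0=E_X+M,\qquad L=L_0+\eta(R_k+f+\cE),
\]
so that $L=\pi^*(L_Z+H)-(1-\eta)\cE$. Let $v$ be the order of vanishing along $\widehat V\times\bP^{n-2}$. It satisfies $v(E_X)=N$ and $v(H)=0$.

\begin{lem}\label{l-polarization}
\begin{enumerate}
\item The divisor $L_0$ is nef and big, $T_{L_0}(E_X)=1$, and $S_{L_0}(E_X)=\frac{n}{n+1}$.
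\item If $b$ is not torsion, then $L$ is ample.
\item $T_L(v)=T_{L_Z}(w_N)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $E_X\cong E\times\bP^{n-2}$, the divisor $M$ is ample and $L_0$ is numerically trivial. As $M$ is nef, so is $L_0$, and $L_0^n=M^{n-1}\cdot E_X>0$. For $0\le t\le1$, the divisor $L_0-tE_X=(1-t)L_0+tM$ is nef, with volume $L_0^n+(-t)^nE_X^n$. This vanishes at $t=1$ because $M^n=0$. The volume is therefore $L_0^n(1-t^n)$, which gives both values.

(2) The divisor $\pi^*(L_Z+H)-s\cE$ is ample for small $s>0$. For $s=1$ it equals $L_0+\eta(R_k+f)$, which is nef. So it is ample for $0<s<1$.

(3) An effective $D\sim_\Q L_Z$ gives the effective divisor $D+H_X+\eta\cE\sim_\Q L$, on which $v$ takes the value $w_N(D)$. For the reverse inequality, restrict an effective divisor on $X$ to a general slice $Z\times\{\mathrm{pt}\}$.
\end{proof}

\subsection{A uniform inequality}
For a valuation $u$ on $X$, put
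\[
\lambda(u)=\min\{u(x),\tfrac5Nu(e)\}
\]
if the center of $u$ on $Z_n$ lies in $\{o\}\times\bP^{n-2}$, and $\lambda(u)=0$ otherwise. Set
\[
\mu(u)=A_{X,E_X+\Theta}(u)-\lambda(u).
\]
Both functions depend on $k$. We have $\lambda(v)=5$ and $\mu(v)=0$.

Degrees of divisors on $X$ and $Z_n$ are taken with respect to fixed ample classes. The next lemma is related to the refinement of Izumi's theorem in \cite{BFJ14}. Its proof uses degeneration to a monomial, a standard device for bounding log canonical thresholds (see for example \cite{dFEM03}).

\begin{lem}\label{l-izumi}
We have $\mu\ge0$. There is a constant $\kappa>0$, independent of $k$, such that for every effective $\Q$-divisor $D$ on $X$ and every valuation $u$,
\begin{gather}
N\ord_{E_X}(D)\le v(D)\le N\ord_{E_X}(D)+\kappa\deg D,\label{e-close}\\
u(D)\le\frac{v(D)}{N}\,u(E_X)+\kappa\deg (D)\,\mu(u).\label{e-izumi}
\end{gather}
\end{lem}

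\begin{proof}
A linear function of the numerical class of an effective divisor $D$ is $O(\deg D)$. All implied constants below are independent of $k$, $D$ and $u$. We first prove the statements on $Z_n$, with $E$ in place of $E_X$. We may assume that $D$ has integer coefficients.

Let $\tau=(\tau_1,\dots,\tau_{n-2})$ be the coordinates on a standard affine chart of $\bP^{n-2}$. The birational map $(e,x,\tau)\colon Z_n\dashrightarrow\bA^n$ is a local isomorphism along $\{o\}\times\bA^{n-2}$. There $D$ is defined by a polynomial $\phi$, the equation of its birational transform. Its degree $d$ is $O(\deg D)$: on a resolution of the map to $\bP^n$, it is at most the intersection number of the pullback of $D$ with $n-1$ hyperplanes. The valuation $v$ is monomial with weights $(N,5,0,\dots,0)$. Thus
\[
N\ord_E(D)\le v(D)\le N\ord_E(D)+5d,
\]
which is \eqref{e-close}.

Suppose first that the center of $u$ lies in $\{o\}\times\bP^{n-2}$. After choosing a chart and translating $\tau$, we may assume that the closure of the center contains the origin. Let $A_0\ge0$ be the log discrepancy of $u$ for $(\bA^n,\{ex=0\})$. Then
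\[
\mu(u)=A_0+\max\{0,\,u(x)-\tfrac5Nu(e)\}\ge0 .
\]
We may assume $d>0$. Choose a monomial $e^ix^l\tau^\gamma$ at a vertex of the Newton polytope of $\phi$ such that $Ni+5l=v(D)$. A one-parameter subgroup of the torus degenerates $\phi$ to a multiple of this monomial. It degenerates the pair
\[
\big(\bA^n,\ (1-\tfrac id)\{e=0\}+(1-\tfrac ld)\{x=0\}+\tfrac1d\{\phi=0\}\big)
\]
to a simple normal crossing pair with coefficients at most one. By semicontinuity of log canonical thresholds, the displayed pair is lc at the origin. Therefore
\begin{align*}
u(D)&\le i\,u(e)+l\,u(x)+dA_0\\
&=\frac{v(D)}{N}u(e)+l\big(u(x)-\tfrac5Nu(e)\big)+dA_0
\ \le\ \frac{v(D)}{N}u(E)+d\,\mu(u).
\end{align*}

Suppose next that the center is not contained in $\{o\}\times\bP^{n-2}$. Since $(Z_n,E+\frac54\Theta)$ is lc,
\[
\mu(u)=A_{Z_n,E+\Theta}(u)\ge\tfrac15A_{Z_n,E}(u)\ge0 .
\]
Write $D=\ord_E(D)E+D'$. The multiplicities of $D'$ and of $D'|_E$ at all points are bounded by some positive $d'=O(\deg D)$. An effective $\Q$-divisor with multiplicities at most one on a smooth variety is lc. Together with inversion of adjunction along $E$, this shows that $(Z_n,E+\frac1{d'}D')$ is lc. Hence $u(D')\le5d'\mu(u)$. Since $\ord_E(D)\le v(D)/N$, this completes the proof on $Z_n$.

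Now let $D$ be effective on $X$, and put $\overline D=\pi_*D$. Then $\pi^*\overline D=D+r\cE$, where $|r|$ and $\deg\overline D$ are $O(\deg D)$. We have $v(D)=v(\overline D)$ and $\ord_{E_X}(D)=\ord_E(\overline D)$. This gives \eqref{e-close}, and shows that $v(D)/N=O(\deg D)$. Applying the result on $Z_n$ to $H$ gives $u(\cE)\le u(H)=O(\mu(u))$. Finally, \eqref{e-izumi} follows from the inequality for $\overline D$, because $u(D)\le u(\overline D)+|r|\,u(\cE)$ and $u(E)=u(E_X)+u(\cE)$.
\end{proof}

\subsection{The boundary}
We next realize the function $\lambda$, up to a controlled error, by an effective divisor. Let $h$ be the class of a curve $\{x=\mathrm{const}\}$ on $\bP^1\times\bP^1$.

\begin{lem}\label{l-gamma}
Put $j=2k-1$, and let $A$ be an ample $\Q$-divisor on $X$. There is an effective $\Gamma\sim_\Q\frac12f+\frac2jh+A$ such that, for every valuation $u$,
\[
\lambda(u)\le u(\Gamma)\le\lambda(u)+\tfrac12\mu(u).
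\]
\end{lem}

\begin{proof}
Let $\overline E\sim2h+f$ be the image of $E$ in $\bP^1\times\bP^1$. Modulo $e$, the monomials $z^i$ and $xz^i$ are polynomials in $x$ of degrees $2i$ and $2i+1$. So there is a polynomial
\[
\phi=\phi_0(z)+x\phi_1(z)\equiv x^j\pmod e,\qquad \deg\phi_0,\deg\phi_1\le k-1 .
\]
It defines a curve $\Xi\sim h+(k-1)f$. Its local intersection number with $\overline E$ at $o$ is $j=\Xi\cdot\overline E$. Hence the ideal
\[
\fb=\cO(-N\Xi)+\cO(-5j\overline E)
\]
is cosupported at $o$. Since $5j\le N$, a valuation $u$ centered over $o$ satisfies
\[
\min\{\tfrac1ju(\phi),\tfrac5Nu(e)\}=\min\{u(x),\tfrac5Nu(e)\}.
\]
Thus $u(\fb)=jN\lambda(u)$ for every $u$.

Subtracting either $\frac1j\Xi$ or $\frac5N\overline E$ from $\frac12f+\frac2jh$ leaves a nef class on $\bP^1\times\bP^1$. It follows that the sheaf
\[
\fb^m\cdot\cO_X\big(mjN(\tfrac12f+\tfrac2jh+A)\big)
\]
is globally generated for sufficiently divisible $m$. Let $\Gamma$ be $\frac1{mjN}$ times the divisor of a general section.

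On a log resolution $X'$ of $(X,E_X+\Theta)$ and $\fb\cO_X$, the function $\mu$ is the log discrepancy function of a $\Q$-divisor with simple normal crossing support. Its coefficients are at most one, as $\mu\ge0$. By Bertini's theorem, both properties persist after adding the moving part $\Gamma'$ of our section. Hence $u(\Gamma')\le\mu(u)$. Since $u(\Gamma)=\lambda(u)+u(\Gamma')/(mjN)$, the lemma follows.
\end{proof}

\begin{prop}\label{p-compute}
Assume that $b$ is not torsion. Let $c>1$ be rational and let $\varepsilon>0$. There are $k\ge1$, rational numbers $\eta,\theta\in(0,1)$, and a log Fano pair $(X,\Delta)$ such that
\[
-K_X-\Delta\sim_\Q\theta L,\qquad A_{X,\Delta}(v)=c\theta N,
\]
and $v$ computes both thresholds:
\[
\alpha(X,\Delta)=\frac{cN}{T_L(v)},\qquad\delta(X,\Delta)=\frac{cN}{S_L(v)} .
\]
These numbers differ from $c$ and $\frac{n+1}{n}c$, respectively, by less than $\varepsilon$.
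\end{prop}

\begin{proof}
The curves $G_1,G_3,G_4,G_5$ on $Z$ have a negative definite intersection matrix. So there is an effective $\Q$-divisor $\Lambda_Z$ supported on them that is negative on each of them. After scaling it down, $E-\Lambda_Z$ is ample over $\bP^1$. For a small rational $s>0$, put $\Lambda=\Lambda_Z+(1-s)H_X$. Then $\Lambda\ge0$, $v(\Lambda)=0$, and
\[
E_X-\Lambda=\pi^*(E-\Lambda_Z)-s\cE-(1-s)H
\]
is ample over $\bP^1\times\bP^{n-2}$.

We choose the parameters in the order $\theta$, $k$, $\eta$. Put $d_0=\deg L_0+1$. Choose a rational $\theta>0$ so small that
\[
A_\theta=\tfrac1{10}f+(n-1)H+\theta\big((c-1)(E_X-\Lambda)-M\big)
\]
is ample and
\begin{equation}\label{e-small}
c\theta<1,\qquad (c-1)\theta\kappa\deg\Lambda\le\tfrac14,\qquad 8c\theta\kappa d_0\le1 .
\end{equation}
Here we use that $\kappa$ is independent of $k$.

Whenever $\deg L\le d_0$, inequality \eqref{e-close} gives
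\[
0\le\frac{T_L(v)}N-T_L(E_X)\le\frac{\kappa d_0}N,\qquad
0\le\frac{S_L(v)}N-S_L(E_X)\le\frac{\kappa d_0}N .
\]
For fixed $k$, the class $L$ tends to $L_0$ as $\eta\to0$. By Lemma \ref{l-polarization}(1), taking $k$ large and then $\eta$ small makes $T_L(v)/N$ and $S_L(v)/N$ arbitrarily close to $1$ and $\frac n{n+1}$. We may therefore arrange that
\begin{itemize}
\item $cN/T_L(v)$ and $cN/S_L(v)$ are within $\varepsilon$ of $c$ and $\frac{n+1}nc$;
\item $\deg L\le d_0$ and $T_L(v)\ge S_L(v)\ge N/2$;
\item $A=A_\theta-\frac2{2k-1}h-\theta(L-L_0)$ is ample.
\end{itemize}
Apply Lemma \ref{l-gamma} to $A$, and define the effective divisor
\[
\Delta=(1-c\theta)E_X+\Theta+(c-1)\theta\Lambda+\Gamma .
\]
Since $\Gamma\sim_\Q\frac12f+A_\theta-\theta(L-L_0)$, equation \eqref{e-KX} gives $K_X+\Delta\sim_\Q-\theta L$.

By \eqref{e-izumi} and \eqref{e-small}, we have $(c-1)\theta\,u(\Lambda)\le\frac14\mu(u)$. Hence
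\begin{align}
A_{X,\Delta}(u)&=\mu(u)+\lambda(u)-u(\Gamma)+c\theta\,u(E_X)-(c-1)\theta\,u(\Lambda)\notag\\
&\ge c\theta\,u(E_X)+\tfrac14\mu(u).\label{e-A}
\end{align}
For $u=v$, the first line equals $c\theta N$. The right side of \eqref{e-A} is always positive, since otherwise \eqref{e-izumi} would give $u(D)=0$ for every effective $D$. So $(X,\Delta)$ is klt, and it is log Fano by Lemma \ref{l-polarization}(2).

Apply \eqref{e-izumi} to basis type divisors of $L$ and pass to the limit. Together with \eqref{e-small} and \eqref{e-A}, this gives
\begin{align*}
S_L(u)&\le\frac{S_L(v)}N\,u(E_X)+\kappa d_0\,\mu(u)\\
&\le\frac{S_L(v)}{c\theta N}\big(c\theta\,u(E_X)+\tfrac14\mu(u)\big)
\le\frac{S_L(v)}{A_{X,\Delta}(v)}A_{X,\Delta}(u).
\end{align*}
Using all effective $D\sim_\Q L$ instead gives the same inequality for $T_L$. Thus $v$ attains both infima in \eqref{e-val}.
\end{proof}

\section{Failure of constructibility}\label{s-failure}

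\subsection{Thresholds in families}

\begin{proof}[Proof of Theorem \ref{t-family}]
Apply Proposition \ref{p-compute} to the geometric generic point of the curve $B$ from Section \ref{s-surface}. This fixes $k,\eta,\theta$, and gives a boundary defined over a finite extension of $\Bbbk(B)$.

We replace $B$ by a nonempty open subset of its normalization in a suitable finite extension. The varieties $Y,Z,\widehat Y,X$ then form smooth projective families over $B$. So does a smooth model $\sigma\colon\widehat X\to X$ on which $v$ is a divisor $F$, together with a log resolution of the boundary. After shrinking $B$, we obtain a family $(X,\Delta)\to B$ of log Fano pairs with
\[
-K_{X_b}-\Delta_b\sim_\Q\theta L_b,\qquad A_{X_b,\Delta_b}(v_b)=c\theta N
\]
for all $b$. Here $X_b,L_b,v_b$ are the objects of Section \ref{s-thresholds} for the parameter below $b$, and the number $t_0$ is independent of $b$. Infinitely many closed points of $B$ still lie over torsion parameters.

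Let $b$ be such a point. By Proposition \ref{p-jump} and Lemma \ref{l-polarization}(3),
\[
T_{L_b}(v_b)>t_0=T_{L_{\overline\xi}}(v_{\overline\xi}).
\]
Upper semicontinuity of $h^0$ gives
\[
\vol(\sigma_b^*L_b-tF_b)\ge\vol(\sigma_{\overline\xi}^*L_{\overline\xi}-tF_{\overline\xi})
\]
for all $t\ge0$. The inequality is strict for $t_0<t<T_{L_b}(v_b)$, where only the right side vanishes. As $L_b^n=L_{\overline\xi}^n$, it follows that $S_{L_b}(v_b)>S_{L_{\overline\xi}}(v_{\overline\xi})$. Therefore
\[
\alpha(X_b,\Delta_b)\le\frac{cN}{T_{L_b}(v_b)}<\alpha(X_{\overline\xi},\Delta_{\overline\xi}),\qquad
\delta(X_b,\Delta_b)\le\frac{cN}{S_{L_b}(v_b)}<\delta(X_{\overline\xi},\Delta_{\overline\xi}).
\]

By Theorem \ref{t-known}(1), for any number smaller than the generic value of $\alpha$ or $\delta$, only finitely many points of the curve $B$ have a value at most that number. So along any sequence of distinct points as above, both invariants converge to their generic values from below. A subsequence is strictly increasing for both. This proves (2), and (1) is part of Proposition \ref{p-compute}.
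\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The ``if'' parts follow from Theorem \ref{t-known}(2). If $a>1$, choose a rational $c>1$ and $\varepsilon>0$ with $c+\varepsilon<a$. On the family given by Theorem \ref{t-family}, the function $\min\{\alpha,a\}$ takes infinitely many values, so it is not constructible. If $a>\frac{n+1}n$, choose $c$ and $\varepsilon$ with $\frac{n+1}nc+\varepsilon<a$ and argue in the same way for $\delta$.
\end{proof}

\subsection{Rationality and finite generation}

\begin{proof}[Proof of Theorem \ref{t-irrational}]
An elliptic curve over $\Bbbk$ has infinitely many points of infinite order, so we may choose a closed point $b\in B$ that is not torsion. Proposition \ref{p-compute}, with $c$ close to $1$, gives a pair $(X,\Delta)$ that satisfies the two inequalities and whose thresholds are computed by $v$.

The number $T_L(v)=t_0$ is irrational, and hence so is $\alpha(X,\Delta)$. Suppose that the associated graded ring of $v$ on a section ring of $L$ were finitely generated. Then $T_L(v)$ would be the maximum of finitely many rational numbers, one for each bihomogeneous generator. This is a contradiction.

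It remains to show that $S_L(v)$ is irrational. For $0\le r\le1$ and $t\ge0$, put
\[
\nu(r,t)=\vol(\psi^*L_Z-r\widehat E-t\widehat V).
\]
If $n=2$, then $L^2S_L(v)=\int_0^{t_0}\nu(0,t)\,dt$. If $n\ge3$, expand sections of $mL$ in monomials in the homogeneous coordinates of $\bP^{n-2}$, one of which defines $H$. There are $\binom{l+n-3}{n-3}$ monomials of degree $l$ in the other coordinates. The coefficient of each is a section of $mL_Z$ vanishing to order at least $l-m\eta$ along $E$. The value of $v$ on a section is the minimum of $w_N$ on its coefficients. Hence
\[
L^nS_L(v)=\frac{n!}{2(n-3)!}\int_0^1\!\!\int_0^{t_0}s^{n-3}\,\nu(\max\{0,s-\eta\},t)\,dt\,ds .
\]

We split the integral over $t$ at the rational number $t_1$. For $0\le r\le1$ and $0\le t\le t_1$, the divisor defining $\nu$ is big by \eqref{e-decomp}. By \cite{BKS04}, the big cone of a smooth surface has a locally finite decomposition into rational locally polyhedral chambers, on each of which the volume is a rational quadratic form. So this range contributes a rational number.

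In the remaining range, write $t=t_1+\eta(3-q)$ with $\sqrt6\le q\le3$. By \eqref{e-decomp},
\[
\psi^*L_Z-r\widehat E-t\widehat V=\eta(qU+W)+(D_1-r\widehat E)+\eta(3-q)D_2 .
\]
The class $qU+W$ is nef, and the other two terms are effective and orthogonal to it. Thus $\nu(r,t)=\eta^2(2q^2-12)$, independently of $r$. This range contributes a positive rational multiple of
\[
\int_{\sqrt6}^3(2q^2-12)\,dq=8\sqrt6-18 .
\]
So $S_L(v)$ is irrational, and hence so is $\delta(X,\Delta)$.
\end{proof}

\end{document}
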